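\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ab}{{\bf a}}
\newcommand{\cb}{{\bf c}}
\newcommand{\ub}{{\bf u}}
\newcommand{\vb}{{\bf v}}
\newcommand{\wb}{{\bf w}}
\newcommand{\xb}{{\bf x}}
\newcommand{\yb}{{\bf y}}
\newcommand{\zb}{{\bf z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\hX}{\widehat X}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GLM}{GLM}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Self-dual toric varieties in arbitrary characteristic}
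\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list all multisets of weights that define a self-dual projective toric variety over an algebraically closed field of any characteristic $p$. For $p=0$ this is a theorem of Thoma and Vladoiu, who also showed that the toric ideals of these varieties are weakly robust. For every prime $p$ new varieties appear and weak robustness can fail, and we find optimal ranges in which it holds. The Graver basis and the universal Markov basis always agree up to an explicit degree $\sqrt p+O(p^{1/4})$, which is best possible for each $p$. They agree in all degrees if the variety is regular in codimension one. They also agree if its degree is less than $q(r-1)+2$, where $r$ is its codimension in its linear span, $q=p$ for odd $p$, and $q=4$ for $p=2$. This bound is sharp for all $p$ and all $r\ge2$, and we classify the extremal varieties.
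\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\ge0$. A \emph{configuration} is a multiset $A=\{\ab_1,\dots,\ab_n\}\subset\ZZ^m$ of weights lying on an affine hyperplane that misses the origin. We identify $A$ with the matrix having these columns and put $L_A=\Ker_\ZZ(A)$. A vector $\ub\in L_A$ is the difference of its positive and negative parts $\ub^+,\ub^-\in\NN^n$, and its \emph{degree} is the sum of the components of $\ub^+$. The binomials $x^{\ub^+}-x^{\ub^-}$ generate the toric ideal $I_A\subset K[x_1,\dots,x_n]$, which defines the projective toric variety $X_A\subset\PP^{n-1}_K$, see \cite[Chapter 4]{St}. The dual variety $X_A^*$ is the closure of the set of hyperplanes tangent to $X_A$ at a smooth point. We call $X_A$ \emph{self-dual} if a linear isomorphism carries $X_A$ onto $X_A^*$.

For $p=0$, Bourel, Dickenstein and Rittatore \cite{BDR} characterized self-duality through the Gale transform of $A$. Thoma and Vladoiu \cite{TV} turned this into an explicit list of weights, by means of the bouquets and generalized Lawrence matrices of \cite{PTV}. They proved that the ideal of a self-dual toric variety is \emph{weakly robust}: every element of its Graver basis belongs to some minimal binomial generating set. They also proved that it is \emph{strongly robust}, that is, minimally generated by its Graver basis, exactly when $A$ is non-pyramidal. Higher order self-duality \cite{DP} and dual defects \cite{FI2} of toric varieties have been studied in characteristic zero as well. In arbitrary characteristic, Furukawa and Ito \cite{FI1} described the Gauss map of $X_A$ through the reduction of $A$ modulo $p$, and Fedorov \cite{F} treated smooth reflexive varieties with smooth dual.

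In this article we remove the hypothesis on the characteristic from the classification of \cite{TV}. The self-dual toric varieties over $K$ are built from the matrices $\GLM+pM$, where $\GLM$ is a suitable generalized Lawrence matrix and $M$ is an integer matrix subject only to the vanishing of certain sums of rows (Theorem \ref{list}). For $p=0$ the perturbation disappears and we recover the list of \cite{TV}. All these varieties are reflexive, and the numerical criterion for self-duality of \cite{BDR} holds over every $K$ (Theorem \ref{criterion}).

For $p>0$ there are self-dual varieties whose weights do not define a self-dual variety in characteristic zero. We call them \emph{exotic}. The robustness theorem of \cite{TV} can fail for them, and we prove the following statements in its place. Let $X_A$ be self-dual over $K$, of codimension $r$ in its linear span.
\begin{enumerate}
\item Every Graver basis element of degree at most $\mu(p)$ belongs to a minimal generating set, and is indispensable if $A$ is non-pyramidal. Here $\mu(0)=\infty$, and for a prime $p$ the integer $\mu(p)=\sqrt p+O(p^{1/4})$ is explicit and optimal (Theorems \ref{lowdegree} and \ref{musharp}).
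\item Let $p>0$, and put $q=p$ for odd $p$ and $q=4$ for $p=2$. The robustness theorem of \cite{TV} holds in full if $X_A$ is regular in codimension one, for instance normal, or if $\deg X_A<q(r-1)+2$. It fails in degree $q(r-1)+2$ for every $p$ and every $r\ge2$, and we list all counterexamples of that degree (Theorems \ref{degree} and \ref{robust}).
\item For $p>0$ the perturbed matrices fall into congruence families. Apart from hypersurfaces and ordinary Lawrence liftings, every family contains infinitely many ideals that are not weakly robust (Theorem \ref{families}).
\end{enumerate}

Section 2 introduces bouquets modulo $p$, and Section 3 contains the classification. In Section 4 we show that exotic varieties are singular in codimension one and we find their least degree. Section 5 deals with toric bases.

\section{Preliminaries on bouquets modulo $p$}

Let $\FF$ be the prime field of $K$. For $p=0$, the words ``modulo $p$'' mean ``over $\QQ$''. Write $L=L_A$, and let $\overline L\subset\FF^n$ be the span of the image of $L$. The lattice $L$ is saturated, that is, a direct summand of $\ZZ^n$, so $\dim\overline L=\rk L$. Note that $\overline L$ may be smaller than the kernel of $A$ over $\FF$.

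The \emph{Gale vectors} $G(\ab_1),\dots,G(\ab_n)$ are the rows of a matrix whose columns form a $\ZZ$-basis of $L$. The vector $\ab_i$ is \emph{free} if $G(\ab_i)=0$, and $A$ is \emph{non-pyramidal} if it has no free vectors. The non-free vectors split into \emph{bouquets}, the classes of vectors with parallel Gale vectors \cite{PTV}.

We identify a subconfiguration $S\subset A$ with its set of indices, so that $L_S=L\cap\ZZ^S$. We write $\ub_S$ for the restriction of a vector to $S$, $L|_S=\{\ub_S:\ub\in L\}$, and $Z_S$ for the lattice of vectors in $\ZZ^S$ with sum zero. Unit vectors are denoted by $\varepsilon_i$. We call $S$ \emph{balanced} if $\sum_{i\in S}G(\ab_i)=0$. Equivalently, $L|_S\subset Z_S$, or the indicator vector $\one_S$ is orthogonal to $L$.

\begin{defi}
A vector $\ab_i$ is \emph{$p$-free} if $G(\ab_i)$ is zero modulo $p$. The remaining vectors split into \emph{$p$-bouquets}, the classes of vectors whose Gale vectors are parallel modulo $p$. The configuration $A$ is \emph{$p$-balanced} if it has no $p$-free vectors and all its $p$-bouquets are balanced.
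\end{defi}

Thus parallelism is tested modulo $p$, while the sums must vanish over $\ZZ$. The empty configuration counts as $p$-balanced.

\begin{lem}\label{basic}
Let $A$ be $p$-balanced and let $B$ be a $p$-bouquet.
\begin{enumerate}
\item $B$ is a union of bouquets, and $|B|\ge2$. If $p=2$, then $|B|$ is even.
\item Modulo $p$, the lattice $L|_B$ spans a line, whose nonzero vectors have no zero component.
\item $\rk L_B\le1$. If $\rk L_B=1$, no component of a generator is zero modulo $p$.
\item Let $p>0$, $\emptyset\ne S\subset B$ and $\rho=\rk L|_S$. The index $\iota(S)$ of $L|_S$ in its saturation in $\ZZ^S$ is divisible by $p^{\rho-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parallel integer vectors are integer multiples of one vector, so each bouquet lies in a $p$-bouquet. A balanced singleton would be free. For $p=2$, the Gale vectors of $B$ have the same nonzero residue and sum to zero, so their number is even. This proves (1), and (2) restates the definition. Since $L_B$ is saturated, its rank does not drop modulo $p$, so (3) follows from (2). Finally, $L|_S$ has rank one modulo $p$, so $\rho-1$ of its $\rho$ invariant factors are divisible by $p$.
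\end{proof}

The \emph{ground set} $C$ of $A$ is the set of its distinct vectors. The \emph{core} $N$ of $A$ is obtained from $C$ by deleting the free vectors of $C$, so $L_N=L_C$. Affine cones are marked by a hat. Distinct characters are linearly independent, so the span of $\hX_A$ is a copy of $K^C$. Inside it
\begin{equation}\label{cone}
\hX_A=\hX_C=K^{C\setminus N}\times\hX_N .
\end{equation}
In particular, if $N\neq\emptyset$, then $X_A$ and $X_N$ have the same degree and the same codimension in their linear spans.

We multiply vectors of $K^n$ componentwise and identify $K^n$ with its dual. Let
\[
T_A=\hX_A\cap(K^*)^n=\{\xb\in(K^*)^n:\xb^{\ub}=1\text{ for all }\ub\in L\},
\]
and let $W_A\subset K^n$ be the span of $\overline L$. The next lemma is the Horn--Kapranov parametrization, see \cite[Proposition 4.1]{DFS} for $p=0$.

\begin{lem}\label{horn}
The affine conormal variety of $X_A$ is the closure of the set of pairs $(\xb,\yb)$ with $\xb\in T_A$ and $\xb\yb\in W_A$. Hence $\hX_A^*$ is the closure of $T_A\cdot W_A$.
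\end{lem}

\begin{proof}
The group $T_A$ is a torus with character lattice $\ZZ^n/L$, and it is open and dense in $\hX_A$. Its tangent space at the identity is $\operatorname{Hom}(\ZZ^n/L,K)=W_A^\perp$. So the tangent space at $\xb$ is $\xb W_A^\perp$, whose annihilator is $\xb^{-1}W_A$.
\end{proof}

\section{Perturbed Lawrence matrices and classification results}

A variety is \emph{reflexive} if its conormal variety is that of its dual with the two factors interchanged. The equivalences in the first theorem are proved by the orbit argument of \cite{BDR}, where the case $p=0$ is treated.

\begin{thm}\label{nofree}
If $A$ has no $p$-free vectors, the following are equivalent: {\rm(a)} $X_A$ is self-dual; {\rm(b)} $\dim X_A=\dim X_A^*$; {\rm(c)} $A$ is $p$-balanced. If they hold, $X_A$ is reflexive.
\end{thm}

\begin{proof}
The set $U=W_A\cap(K^*)^n$ is dense in $W_A$. Fix $\wb\in U$. By Lemma \ref{horn}, the irreducible variety $\hX_A^*$ contains $\wb\hX_A$. Hence both (a) and (b) are equivalent to $\hX_A^*=\wb\hX_A$, that is, to $U\subset\wb T_A$.

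Let $\ell_1,\dots,\ell_n$ be the coordinate functions on $W_A$. These are nonzero linear forms, and two of them are proportional exactly when the corresponding vectors lie in the same $p$-bouquet. The inclusion $U\subset\wb T_A$ says that $\prod_i\ell_i^{u_i}$ is constant for each $\ub\in L$. By unique factorization, this means that the integer $\sum_{i\in B}u_i$ vanishes for each $p$-bouquet $B$ and each $\ub\in L$, which is (c).

Assume these conditions. The conormal varieties of $\hX_A$ and $\wb\hX_A$ are the closures of $\{(\xb,\yb):\xb\in T_A,\ \xb\yb\in U\}$ and $\{(\yb,\xb):\yb\in\wb T_A,\ \xb\yb\in U\}$. Since $U\subset\wb T_A$, these two sets correspond under interchange.
\end{proof}

\begin{thm}\label{criterion}
Let $A$ be any configuration, with ground set $C$ and core $N$, and put $k=|A|-|C|$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X_A$ is self-dual over $K$.
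\item[(b)] $X_A$ and $X_A^*$ have the same dimension, and so do their linear spans.
\item[(c)] $C$ has exactly $k$ free vectors and $N$ is $p$-balanced.
\end{enumerate}
If they hold, $X_A$ is reflexive.
\end{thm}

\begin{proof}
Clearly (a) implies (b). Assume (b). Let $f$ be the number of $p$-free vectors of $C$, and let $N'$ consist of its other vectors. Choose $\wb\in W_C$ with support $N'$. By Lemma \ref{horn},
\[
\wb\hX_{N'}\subset\hX_C^*\subset K^{N'},
\]
so $\hX_C^*$ spans $K^{N'}$. Now $\hX_A^*$ is the preimage of $\hX_C^*$ under the restriction of linear forms to the span of $\hX_A$, and this restriction has a kernel of dimension $k$. Thus the spans of $\hX_A$ and $\hX_A^*$ have codimensions $k$ and $f$, so $k=f$. Moreover,
\[
\dim\hX_A^*=k+\dim\hX_C^*\ \ge\ k+\rk N'\ \ge\ k+\rk C-f=\dim\hX_A .
\]
Both inequalities are therefore equalities. The second gives $\rk L_{N'}=\rk L_C$, hence $L_{N'}=L_C$. So all $p$-free vectors of $C$ are free, $N'=N$, and $N$ has no $p$-free vectors. The first equality now reads $\dim\hX_N^*=\dim\hX_N$, and Theorem \ref{nofree} gives (c).

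Assume (c). By \eqref{cone}, in suitable linear coordinates $\hX_A=0\times K^k\times\hX_N$ inside $K^k\times K^k\times K^N$. The conormal variety of a product is the product of the conormal varieties, so $\hX_A^*=K^k\times0\times\hX_N^*$. Self-duality and reflexivity follow from Theorem \ref{nofree}.
\end{proof}

To write down the weights we use the generalized Lawrence matrices of \cite[Section 2]{PTV}. Let $A'=[\ab'_1,\dots,\ab'_s]\in\ZZ^{d\times s}$ with $d\ge0$. For $1\le j\le s$, let $\cb_j\in\ZZ^{m_j}$ be a primitive vector with full support and $c_{j1}>0$, and choose integers $\lambda_{jl}$ with $\sum_l\lambda_{jl}c_{jl}=1$. The matrix $\GLM(A'|\cb_1,\dots,\cb_s)$ has $n=\sum m_j$ columns, indexed by the pairs $(j,l)$ with $1\le l\le m_j$. Its first $d$ rows have $\lambda_{jl}\ab'_j$ in column $(j,l)$. Its other rows form $s$ groups, and the $j$-th group consists of
\[
c_{j1}\varepsilon_{jl}-c_{jl}\varepsilon_{j1},\qquad 2\le l\le m_j .
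\]

\begin{defi}\label{perturbed}
A \emph{perturbed Lawrence matrix} is a matrix
\[
\GLM(A'|\cb_1,\dots,\cb_s)+pM
\]
such that:
\begin{enumerate}
\item over $\FF$, the matrix $A'$ has rank $d$ and its kernel lies in no coordinate hyperplane;
\item the components of each $\cb_j$ have sum zero, and none is zero modulo $p$;
\item $M$ is an integer matrix whose rows in the $j$-th group sum to zero, for each $j$.
\end{enumerate}
\end{defi}

For $p=0$, the next theorem gives the list of \cite[Theorems 3.7--3.9]{TV}.

\begin{thm}\label{list}
Up to reordering columns and replacing a matrix by one with the same integer kernel, the following hold.
\begin{enumerate}
\item The nonempty $p$-balanced configurations are exactly the perturbed Lawrence matrices.
\item $X_A$ is self-dual over $K$ if and only if, for some $k\ge0$, the multiset $A$ consists of the columns of
$\left(\begin{smallmatrix}I_k&0\\0&P\end{smallmatrix}\right)$
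together with $k$ further columns, each a copy of one of them. Here $P$ is empty or a perturbed Lawrence matrix with distinct columns.
\end{enumerate}
\end{thm}

\begin{proof}
Part (2) follows from (1) and Theorem \ref{criterion}. To prove (1), consider a matrix $H=\GLM(A'|\cb_1,\dots,\cb_s)$ satisfying conditions (1) and (2) of Definition \ref{perturbed}, and let $B_j$ be its $j$-th block of columns. The $j$-th group of rows sums to $c_{j1}\one_{B_j}$. Over $\FF$, this group forces the $j$-th block of a kernel vector to be a multiple of $\cb_j$. Hence
\begin{equation}\label{kernel}
\Ker_\FF(H)=\{(t_1\cb_1,\dots,t_s\cb_s):{\bf t}\in\Ker_\FF(A')\}.
\end{equation}
This space has dimension $s-d$, so the $n-s+d$ rows of $H$ are independent over $\FF$.

Let $A=H+pM$ be a perturbed Lawrence matrix. Its $j$-th group of rows still sums to $c_{j1}\one_{B_j}$, so $A$ is a configuration and each $B_j$ is balanced. Its rows are independent over $\FF$, and so over $\QQ$. Hence $\overline L_A$ is the whole space \eqref{kernel}. It follows that there are no $p$-free vectors and that every $p$-bouquet is a union of blocks. Thus $A$ is $p$-balanced.

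Conversely, let $A$ be $p$-balanced, with $p$-bouquets $B_1,\dots,B_s$. The line of Lemma \ref{basic}(2) for $B_j$ is spanned by the residue of a primitive vector $\cb_j\in Z_{B_j}$ with $c_{j1}>0$. This is clear for $p=0$. For $p>0$, take the generator with first component $1$, lift it with $c_{j1}=1$, and change the last component by a multiple of $p$ to make the sum zero.

Now $\overline L=\{(t_1\cb_1,\dots,t_s\cb_s):{\bf t}\in V\}$ for a subspace $V\subset\FF^s$ lying in no coordinate hyperplane. Choose an integer matrix $A'$ whose rows reduce to a basis of $V^\perp$, and form $H$. By \eqref{kernel}, the rows of $H$ reduce to a basis of $\overline L^\perp$. If $p=0$, we are done.

Let $p>0$. The lattice $L^\perp\subset\ZZ^n$ is saturated, so it maps onto $\overline L^\perp$. Replace every row of $H$, except the last one of each group, by a congruent vector of $L^\perp$. Then choose the last row of the $j$-th group so that the group still sums to $\one_{B_j}$. This row is congruent to the old one, and it lies in $L^\perp$ because $B_j$ is balanced. We obtain a perturbed Lawrence matrix with $n-\rk L$ independent rows, all in $L^\perp$. Its integer kernel is $L$.
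\end{proof}

A self-dual variety $X_A$ over $K$ is \emph{classical} if the core of $A$ is also $0$-balanced, and \emph{exotic} otherwise. By Theorem \ref{criterion}, it is classical exactly when $A$ defines a self-dual variety in characteristic zero. Exotic varieties have codimension at least two in their span, since a core with $\rk L_N=1$ is a single balanced bouquet.

\begin{ex}\label{cayley}
Let $p$ be odd, $d=0$, $\cb_1=(1,-2,1)$ and $\cb_2=(1,-1)$. The perturbed Lawrence matrix
\[
\begin{pmatrix}2&1&0&0&-p\\-1&0&1&0&p\\0&0&0&1&1\end{pmatrix}
\]
defines the surface of points $(a:at:at^2:b:bt^p)$ in $\PP^4$. Its dual is the surface of points $(at^2:-2at:a:bt^p:-b)$. We claim no novelty for this surface itself; compare the example in \cite{FI1} of a toric variety that has a separable degenerate Gauss map and is not a join.

More generally, let $Q$ be one of
\[
\Gamma=\{0,1,2\}\subset\ZZ,\qquad \square=\{(0,0),(1,0),(0,1),(1,1)\}\subset\ZZ^2 .
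\]
For $r\ge2$ and nonzero vectors $v_1,\dots,v_{r-1}$ in the lattice of $Q$, let $Q(v_1,\dots,v_{r-1})$ be the Cayley configuration with columns $(a,\varepsilon_r)$ for $a\in Q$, followed by the pairs $(0,\varepsilon_j),(v_j,\varepsilon_j)$ for $j<r$. Changing the sign of $v_j$ amounts to interchanging the two columns of the $j$-th pair.

The kernel has the following basis. One vector is supported on $Q$, where it equals $(1,-2,1)$ or $(1,-1,-1,1)$. For each $j<r$, one vector equals $(1,-1)$ on the $j$-th pair and zero on the other pairs. On $Q$ it equals $(-v_j,v_j,0)$ if $Q=\Gamma$, and $(-v_j'-v_j'',v_j',v_j'',0)$ if $Q=\square$ and $v_j=(v_j',v_j'')$.

Suppose that $p>0$ divides all $v_j$, and that $p$ is odd if $Q=\Gamma$. Then the $p$-bouquets are $Q$ and the pairs, so the variety is self-dual, of codimension $r$. The last vector of $Q$ has Gale vector $(1,0,\dots,0)$. Inspecting its bouquet shows that the variety is classical exactly when $Q=\square$ and all $v_j$ lie on one coordinate axis. The normalized volume of a Cayley polytope is the sum of the mixed volumes of its summands, so the degree is
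\begin{equation}\label{cayleydegree}
2+\sum_j\|v_j\|_1+\sum_{i<j}|\det(v_i,v_j)|,
\end{equation}
where the last sum is absent for $Q=\Gamma$.
\end{ex}

\section{Singularities and degrees of exotic self-dual toric varieties}

In this section $p>0$. Recall that $q=p$ for odd $p$ and $q=4$ for $p=2$.

\begin{thm}\label{divisor}
An exotic self-dual toric variety contains a prime divisor along which its multiplicity is divisible by $p$. In particular, a self-dual toric variety that is regular in codimension one is classical.
\end{thm}

\begin{proof}
By \eqref{cone} we may assume that $A$ is its own core. Let $B$ be a $p$-bouquet containing an unbalanced bouquet. The relation $\sum_{i\in B}G(\ab_i)=0$ is a sum of nonnegative relations of minimal support among the Gale vectors of $B$. If all these supports had two elements, each would lie in one bouquet, and every bouquet in $B$ would be balanced. So there is a minimal relation
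\[
\sum_{i\in S}h_iG(\ab_i)=0,\qquad S\subset B,\quad |S|\ge3,\quad h_i>0 .
\]
Extended by zeros, $(h_i)$ is orthogonal to $L$. It is therefore the list of values of a linear functional on $A$, and $E=A\setminus S$ is a face of $A$. The group $\ZZ A/\ZZ E\cong\ZZ^S/L|_S$ has rank one, so $E$ is a facet. It is nonempty since $\rk A\ge2$. The torsion subgroup has order
\[
[\RR E\cap\ZZ A:\ZZ E]=\iota(S),
\]
which is divisible by $p^{|S|-2}$ by Lemma \ref{basic}(4).

Let $(\mathcal O,\mathfrak m)$ be the local ring of $\hX_A$ along the divisor $\hX_E$. Its normalization $\mathcal O'$ is the discrete valuation ring attached to the facet $E$ in the normal semigroup ring $K[\RR_{\ge0}A\cap\ZZ A]$. The residue fields of $\mathcal O$ and $\mathcal O'$ are the fraction fields of $K[\ZZ E]$ and $K[\RR E\cap\ZZ A]$, so the residue extension has degree $\iota(S)$. As $\mathcal O'$ is a finite $\mathcal O$-module of rank one, the multiplicity of $\mathcal O$ is the length of $\mathcal O'/\mathfrak m\mathcal O'$ over $\mathcal O$. This length is a multiple of $\iota(S)$, and it is also the multiplicity of $X_A$ along $X_E$.
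\end{proof}

In particular, the list of smooth self-dual toric varieties in \cite{BDR} gains no new members in positive characteristic.

\begin{thm}\label{degree}
Let $X_A$ be an exotic self-dual toric variety of codimension $r$ in its linear span. Then
\[
\deg X_A\ge q(r-1)+2 .
\]
Equality holds exactly when the core of $A$, after reordering, has the kernel of one of the following configurations:
\begin{enumerate}
\item $\Gamma(p,\dots,p)$, for odd $p$;
\item $\square((2,2),\dots,(2,2))$, for $p=2$;
\item $\square((2,0),(0,2))$, for $p=2$ and $r=3$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $A$ is its own core, so $r=\rk L$. Let $B$ be a $p$-bouquet containing an unbalanced bouquet, and put
\[
B'=A\setminus B,\qquad\rho=\rk L|_B,\qquad\sigma=\rk L_B .
\]
Since $B$ is balanced, it contains at least two bouquets, so $\rho\ge2$. By Lemma \ref{basic}(3) we have $\sigma\le1$, so $B'\ne\emptyset$. Also $\rk L_{B'}=r-\rho$.

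\emph{Splitting the degree.} Fix a triangulation of $\conv(A)$ with vertices in $A$. Let $d_t$ be the total normalized volume of the maximal simplices that omit exactly $t$ vectors of $B$. Then $\deg X_A=\sum_td_t$, see \cite[Theorem 4.16]{St}. The volume of a simplex is the index in $\ZZ A=\ZZ^n/L$ of the lattice spanned by its vertices. Up to sign, this is the determinant of the $r$ omitted Gale vectors. If $t\ge1$ of them are parallel modulo $p$, their matrix has corank at least $t-1$ modulo $p$. Thus
\begin{equation}\label{div}
p^{t-1}\mid d_t\qquad(t\ge1).
\end{equation}

As $B$ and $B'$ are balanced, $\conv(A)$ is the Cayley polytope of $P=\conv(B)$ and $P'=\conv(B')$. After translation, these are lattice polytopes for $\Lambda=(Z_B\oplus Z_{B'})/L$, and their sum has full dimension $\nu=\rk\Lambda$. A maximal simplex of volume $\omega$ with $j+1$ vertices in $B$ meets the slice $\tau P+(1-\tau)P'$ in a polytope of normalized volume $\omega\binom\nu j\tau^j(1-\tau)^{\nu-j}$. Hence $d_t$ is the normalized mixed volume of $j=|B|-1-t$ copies of $P$ and $\nu-j$ copies of $P'$. This is the Cayley trick \cite{HRS}.

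We have $\dim P=|B|-1-\sigma$ and $\nu-\dim P'=|B|-1-\rho$. The positivity criterion for mixed volumes and the Alexandrov--Fenchel inequality \cite[Theorems 5.1.8 and 7.3.1]{Sch} give
\begin{equation}\label{AF}
d_t>0\iff\sigma\le t\le\rho,\qquad\qquad d_t^2\ge d_{t-1}d_{t+1}.
\end{equation}

For $S=B$ or $B'$, let $\widetilde L_S$ be the saturation of $L|_S$. Let $w(S)$ be the normalized volume of the convex hull of the unit vectors in $\ZZ^S/\widetilde L_S$. By the projection formula \cite[Theorem 5.3.1]{Sch}, $d_\rho$ is the volume of $P'$, measured in $\Lambda$, times the volume of the projection of $P$ along $P'$. The quotient of $\Lambda$ by the differences of vectors of $B'$ is $Z_B/L|_B$, whose torsion has order $\iota(B)$. So the two factors are $\iota(B)\deg X_{B'}$ and $w(B)$. The same argument applies with $B$ and $B'$ interchanged, where $\iota(B')=[\widetilde L_{B'}:L|_{B'}]$. Thus
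\begin{equation}\label{ends}
d_\rho=\iota(B)\,w(B)\deg X_{B'},\qquad d_\sigma=\iota(B')\,w(B')\deg X_B .
\end{equation}
If $w(S)=1$, the convex hull is a unimodular simplex and each unit vector maps to one of its vertices. Grouping them by vertex, we obtain
\begin{equation}\label{partition}
w(S)=1\ \Longrightarrow\ \widetilde L_S=Z_{S_1}\oplus\dots\oplus Z_{S_g}\ \text{ for a partition }S=S_1\sqcup\dots\sqcup S_g .
\end{equation}
The parts are balanced, so each has at least two elements.

\emph{The inequality.} First, $d_1\ge2$. If $\sigma=1$, this follows from \eqref{ends}, because $X_B$ is a nondegenerate hypersurface. If $\sigma=0$, it follows from $d_1^2\ge d_0d_2\ge p$. It remains to prove that
\begin{equation}\label{tail}
d_2+\dots+d_\rho\ge q(r-1).
\end{equation}
The variety $X_{B'}$ is nondegenerate of codimension $r-\rho$, so its degree is at least $r-\rho+1$. By Lemma \ref{basic}(4) and \eqref{ends},
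\[
d_\rho\ge p^{\rho-1}(r-\rho+1)\,w(B).
\]
If $p$ is odd, this gives $d_\rho\ge p(\rho-1)(r-\rho+1)\ge p(r-1)$.

If $p=2$ and $\rho\ge3$, it gives $d_\rho\ge4(\rho-2)(r-\rho+1)\ge4(r-2)$. By \eqref{div} and \eqref{AF}, $d_2$ is even and $d_2^2\ge d_1d_3\ge8$. So $d_2\ge4$, and \eqref{tail} follows.

If $p=2$ and $\rho=2$, it suffices to show that $w(B)\ge2$. Otherwise, by \eqref{partition}, either $|B|=3$ or $B$ consists of two balanced pairs. The first case contradicts Lemma \ref{basic}(1). In the second, every bouquet in $B$ is balanced, contrary to the choice of $B$. This proves \eqref{tail}.

\emph{Equality.} The listed configurations are exotic and attain the bound, by Example \ref{cayley}. Conversely, equality forces $d_0=0$ and $d_1=2$. Hence $\sigma=1$, $\deg X_B=2$ and $\iota(B')=w(B')=1$. By Lemma \ref{basic}(3), after reordering, $L_B$ is generated by $\cb=(1,-1,-1,1)$, or by $\cb=(1,-2,1)$ with $p$ odd.

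By \eqref{partition}, $L|_{B'}=Z_{S_1}\oplus\dots\oplus Z_{S_g}$. Suppose that $i$ lies in a part with at least three elements. For every other $l\in B'$ there is then some $\ub\in L$ with $u_i=1$ and $u_l=0$. So $\{i\}$ is a $p$-bouquet, which is impossible. Thus all parts are pairs, and $g=r-\sigma=r-1$.

Lift the generator $(1,-1)$ of each $Z_{S_j}$ to $L$, and subtract a multiple of $\cb$ so that its last component on $B$ vanishes. By Lemma \ref{basic}(2), its restriction to $B$ is then divisible by $p$. This restriction is nonzero because $A$ has distinct columns. Together with $\cb$, these lifts are the basis of Example \ref{cayley} for some $Q(pv_1,\dots,pv_{r-1})$. By \eqref{cayleydegree},
\[
\sum_j\|v_j\|_1+p\sum_{i<j}|\det(v_i,v_j)|=\frac qp\,(r-1).
\]
For odd $p$, the $v_j$ must be parallel and of norm one. As the variety is exotic, $Q=\Gamma$ and we get (1). For $p=2$ we have $Q=\square$. If the $v_j$ are parallel, they do not lie on an axis. So they all have norm two, which gives (2) up to signs and a symmetry of the square. Otherwise $r\ge3$ and at least $r-2$ of the determinants are nonzero. Then $(r-1)+2(r-2)\le2(r-1)$, so $r=3$ and both $v_j$ have norm one. This is (3).
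\end{proof}

\section{Toric bases and robustness in arbitrary characteristic}

A decomposition $\ub=\vb+\wb$ in $L$ is \emph{conformal} if $\ub^\pm=\vb^\pm+\wb^\pm$, and \emph{proper} if $\vb,\wb\ne0$. The \emph{Graver basis} $\Gr(A)$ consists of the nonzero vectors of $L$ without a proper conformal decomposition. It contains the \emph{circuits}, which are the primitive vectors of minimal support. The \emph{universal Markov basis} $\mathcal M(A)\subset\Gr(A)$ consists of the vectors whose binomials occur, up to sign, in some minimal binomial generating set of $I_A$. Those occurring in all such sets are \emph{indispensable}. So $I_A$ is weakly robust when $\Gr(A)=\mathcal M(A)$, and strongly robust when all of $\Gr(A)$ is indispensable.

The \emph{fiber} of a nonzero $\ub\in L$ is $\mathcal F(\ub)=\{\xb\in\NN^n:\xb-\ub^+\in L\}$. We make it a graph by joining two points whose supports meet. Then $\ub\in\mathcal M(A)$ if and only if $\ub^+$ and $\ub^-$ lie in different components, and $\ub$ is indispensable if and only if $\mathcal F(\ub)=\{\ub^+,\ub^-\}$, see \cite[Section 2]{CKT}. None of these notions depends on the field.

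\begin{defi}\label{mu}
For an odd prime $p$, let $\mu(p)$ be the least $e$ for which there is a $2\times2$ matrix with positive integer entries, both row sums at most $e$, and determinant a nonzero multiple of $p$. Put $\mu(2)=3$ and $\mu(0)=\infty$.
\end{defi}

For $p=3,5,7,11,13$ the values are $3,4,5,5,6$.

\begin{lem}\label{mubounds}
For an odd prime $p$ we have $\mu(p)\le(p+3)/2$ and
\[
\sqrt p+1<\mu(p)<\sqrt p+\sqrt2\,p^{1/4}+2 .
\]
\end{lem}

\begin{proof}
The rows $((p+1)/2,1)$ and $(1,2)$ give the first bound. A matrix as in Definition \ref{mu} has determinant of absolute value less than $(e-1)^2$, which gives the lower bound. For the upper bound put $t=\lfloor\sqrt p\rfloor+1$, and let $h$ be the largest integer with $h^2<t^2-p$. Then $b=t^2-h^2-p$ satisfies $1\le b\le2h+1$, and $h^2<2(t-1)<2\sqrt p$. The rows $(t+h,1)$ and $(b,t-h)$ have determinant $p$ and sums at most $t+h+1$.
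\end{proof}

The next theorem applies to every self-dual toric variety. Its case $p=0$ is \cite[Theorems 4.2 and 4.6]{TV}.

\begin{thm}\label{lowdegree}
Let $X_A$ be self-dual over $K$ and let $\ub\in\Gr(A)$ have degree at most $\mu(p)$. Then $\ub\in\mathcal M(A)$. If $A$ is non-pyramidal, then $\ub$ is indispensable.
\end{thm}

\begin{proof}
Assume first that $A$ is $p$-balanced with distinct columns. We show that $\mathcal F(\ub)=\{\ub^+,\ub^-\}$. Suppose that the fiber has a third point $\xb$, and put $\vb=\ub^+-\xb\in L$.

If $\xb_B$ lay on the segment from $\ub_B^+$ to $\ub_B^-$ for every $p$-bouquet $B$, then $\ub=\vb+(\ub-\vb)$ would be a proper conformal decomposition. So fix a $p$-bouquet $B$ where this fails. As $B$ is balanced, the three points $\ub^+_B,\ub^-_B,\xb_B$ have the same sum $e$, and $e>0$. The line through $\ub_B^+$ and $\ub_B^-$ meets the nonnegative orthant only in the segment between them, because their supports are disjoint. Hence the three points are not collinear, and $\ub_B,\vb_B$ are linearly independent.

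For $p=0$ this contradicts Lemma \ref{basic}(2), so let $p>0$. If $e=\deg\ub$, then $\ub$ and $\vb$ are supported on $B$, contrary to Lemma \ref{basic}(3). Therefore
\[
e<\deg\ub\le\mu(p).
\]

Let $p$ be odd. Then $e<p$ by Lemma \ref{mubounds}, so the three points are distinct modulo $p$. By Lemma \ref{basic}(2), any two of them differ in every component. Thus $B$ is the disjoint union of the supports $S^+$ and $S^-$ of $\ub_B^+$ and $\ub_B^-$, and all components of $\xb_B$ are positive. If $\xb$ were proportional to $\ub^+$ on $S^+$ and to $\ub^-$ on $S^-$, then $\xb_B$ would lie on the segment. So, after replacing $\ub$ by $-\ub$ if necessary, there are $i,j\in S^+$ with
\[
0\ne u_ix_j-u_jx_i=u_jv_i-u_iv_j .
\]
The right side is divisible by $p$, by Lemma \ref{basic}(2). The rows $(u_i,u_j)$ and $(x_i,x_j)$ are positive with sums at most $e<\mu(p)$, a contradiction.

Let $p=2$, so that $e\le2$. By Lemma \ref{basic}(2), the three points differ modulo $2$ by multiples of $\one_B$, so two of them are congruent. This forces $e=2$, and those two points have the form $2\varepsilon_i$. The third is congruent to $0$ or to $\one_B$. Since $|B|\ge3$, it also has the form $2\varepsilon_i$. Now $\deg\ub=3$, so the restrictions of $\ub^+,\ub^-,\xb$ to $A\setminus B$ are unit vectors. They lie in the same $p$-bouquet, because every $p$-bouquet is balanced. They cannot be pairwise distinct, by Lemma \ref{basic}(2). So two of them coincide, and $2(\varepsilon_i-\varepsilon_j)\in L$ for some $i\ne j$ in $B$. This is impossible, as the columns are distinct.

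Now let $A$ be arbitrary, with ground set $C$ and core $N$. By Theorem \ref{criterion}, the case just proved applies to $N$. Let $\pi:\ZZ^A\to\ZZ^C$ add up the components belonging to equal columns. If $\ub$ has components of opposite signs at two equal columns, then $\ub=\varepsilon_i-\varepsilon_j$. Its fiber has no edges, so $\ub\in\mathcal M(A)$.

Otherwise $\pi(\ub)^\pm=\pi(\ub^\pm)$, and every conformal decomposition of $\pi(\ub)$ lifts to one of $\ub$, as in \cite[Theorem 4.5]{TV}. So $\pi(\ub)$ lies in $\Gr(C)=\Gr(N)$ and has the same degree as $\ub$. Hence $\pi$ maps $\mathcal F(\ub)$ to the two points $\pi(\ub^\pm)$, whose supports are disjoint. No edge joins their preimages, and so $\ub\in\mathcal M(A)$.

Finally, let $A$ be non-pyramidal. Then every free vector of $C$ is repeated in $A$. By Theorem \ref{criterion}(c), each of them occurs exactly twice and no vector of $N$ is repeated. In both cases above, the fiber then has exactly two points.
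\end{proof}

\begin{ex}\label{bad}
None of the configurations listed in Theorem \ref{degree} has a weakly robust ideal. In each row below, $\xb$ is a point of $\mathcal F(\ub)$ joined to both $\ub^+$ and $\ub^-$, so $\ub\notin\mathcal M(A)$.
\[
\begin{array}{lll}
A&\ub&\xb\\ \hline
\Gamma(p)&(-p,p,0\,|\,1,-1)&(1,p-2,1\,|\,1,0)\\
\square((2,2))&(3,-1,-1,-1\,|\,{-1},1)&(1,0,0,2\,|\,1,0)\\
\square((2,0),(0,2))&(3,-1,-1,-1\,|\,{-1},1\,|\,{-1},1)&(1,0,0,2\,|\,1,0\,|\,1,0)
\end{array}
\]
The first vector $\ub$ is a circuit. In the other two cases, the four components on $\square$ of any kernel vector have the same parity. So in a conformal decomposition of $\ub$ one summand vanishes on $\square$, and then it vanishes altogether. Thus $\ub\in\Gr(A)$ in all three cases. Both properties of $\ub$ persist when columns are added to $A$ and $\ub$ is extended by zeros. This covers larger $r$, and every multiset with one of these cores.
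\end{ex}

\begin{thm}\label{musharp}
For every prime $p$ there is a non-pyramidal configuration $A$ such that $X_A$ is self-dual in characteristic $p$ and $\Gr(A)\setminus\mathcal M(A)$ has an element of degree $\mu(p)+1$.
\end{thm}

\begin{proof}
For $p=2$ and $p=3$, Example \ref{bad} gives such an element of degree $4$. Let $p\ge5$ and $e=\mu(p)$, so that $e<p$. Take rows $(a,b)$ and $(a',b')$ as in Definition \ref{mu}, with $a+b=e$. Dividing the second row by its greatest common divisor, which is prime to $p$, we may assume it is primitive. Put $f=a'+b'$.

If $f=e$, $a'=a$ or $b'=b$, then the determinant is a product of two integers of absolute value less than $p$, which is impossible. If $a'<a$ and $b'<b$, then the rows $(a-a',b-b')$ and $(a',b')$ contradict the minimality of $e$. Hence $f<e$, and $a'>a$ or $b'>b$. The vectors
\[
\ub=(e,-a,-b\,|\,1,-1),\qquad\vb=(f,-a',-b'\,|\,0,0)
\]
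span a saturated lattice, which is therefore $L_A$ for some configuration $A$. Both blocks are balanced, and within each block the Gale vectors are nonzero and parallel modulo $p$. So $A$ is $p$-balanced. In particular $A$ is non-pyramidal and $X_A$ is self-dual.

In a proper conformal decomposition of $\ub$, one summand would be a positive multiple of $\vb$, giving $a'\le a$ and $b'\le b$. Thus $\ub\in\Gr(A)$. The point $\ub^+-\vb=(e-f,a',b'\,|\,1,0)$ of the fiber is joined to both $\ub^+$ and $\ub^-$. So $\ub\notin\mathcal M(A)$, and $\deg\ub=e+1$.
\end{proof}

\begin{thm}\label{robust}
Let $p>0$, and let $X_A$ be self-dual over $K$, of codimension $r$ in its linear span. Suppose that $r\le1$, or that $X_A$ is regular in codimension one, or that $\deg X_A<q(r-1)+2$. Then $I_A$ is weakly robust, and it is strongly robust if and only if $A$ is non-pyramidal.

The degree bound is optimal for every $p$ and every $r\ge2$. A self-dual variety of degree $q(r-1)+2$ fails to have a weakly robust ideal exactly when its core is one of those listed in Theorem \ref{degree}.
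\end{thm}

\begin{proof}
Under each hypothesis $X_A$ is classical, by the remark before Example \ref{cayley} and Theorems \ref{divisor} and \ref{degree}. The toric bases do not depend on the field, so the first assertion follows from \cite[Theorems 4.6 and 4.7]{TV}. For the same reason, a self-dual variety whose ideal is not weakly robust is exotic. The second assertion now follows from Theorem \ref{degree} and Example \ref{bad}.
\end{proof}

For $p>0$, the \emph{congruence family} of a $p$-balanced configuration $A$ consists of all $p$-balanced $\widetilde A$ with $\overline L_{\widetilde A}=\overline L_A$. These define the self-dual toric varieties that have the same tangent space as $X_A$ at $(1:\dots:1)$. All members have the same $p$-bouquets.

\begin{thm}\label{families}
Let $p>0$ and let $A$ be a nonempty $p$-balanced configuration. If $\rk L_A=1$, or if every $p$-bouquet has two elements, then all toric ideals in the congruence family of $A$ are strongly robust. In every other case, infinitely many of them are not weakly robust.
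\end{thm}

\begin{proof}
In the first two cases, each $p$-bouquet of each member is a bouquet. So all members are $0$-balanced, and Theorem \ref{lowdegree} applies in characteristic zero.

Otherwise $r=\rk L_A\ge2$, and some $p$-bouquet $B_1$ has at least three elements. Choose $p$-bouquets $B_2,\dots,B_r$ so that the Gale directions of $B_1,\dots,B_r$ form a basis modulo $p$. Lift the dual basis of $\overline L_A$ to integer vectors $\ub_1,\dots,\ub_r$ that have sum zero on every $p$-bouquet, and such that $\ub_i$ vanishes on $B_j$ for $j\le r$, $j\ne i$. Each $\ub_i$ has no zero component on $B_i$.

After a change of sign, $\ub_1$ is negative at two positions $l,l'\in B_1$. Let $\zb$ be obtained from $\ub_1$ by adding its $l$-th component to its $l'$-th and then setting the $l$-th to zero. For $t\in\NN$ put
\[
\ub=(\ub_2+pt\,\zb)/g,
\]
where $g$ is the greatest common divisor of the components of the numerator. Then $p\nmid g$. The vectors $\ub_2$ and $\zb$ are independent and $g$ divides their $2\times2$ minors, so $g$ is bounded as $t$ grows.

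Let $\widetilde A$ have as kernel the saturation of the lattice spanned by $\ub_1,\ub,\ub_3,\dots,\ub_r$. These vectors reduce to a basis of $\overline L_A$ and have sum zero on every $p$-bouquet. So $\widetilde A$ belongs to the family. The only kernel vectors vanishing on $\{l\}\cup B_3\cup\dots\cup B_r$ are the multiples of $\ub$, so $\ub$ is a circuit.

For large $t$, the vector $\ub$ exceeds $\ub_1$ at every position where $\ub_1$ is positive, and it is negative at $l'$. Then $\ub^+-\ub_1$ lies in $\mathcal F(\ub)$ and is joined to both $\ub^+$ and $\ub^-$. So $I_{\widetilde A}$ is not weakly robust. The circuits $\ub$ are unbounded, so infinitely many different ideals occur.
\end{proof}

These results do not decide robustness for each individual exotic variety, and the last example shows that an exotic variety can have a strongly robust ideal.

\begin{ex}
Let $N$ be the core of an exotic variety, and let $A$ have kernel $\{(\ub,\ub,-\ub):\ub\in L_N\}$. Each Gale vector $g$ of $N$ is replaced by $g,g,-g$, which does not change the sum over any bouquet or $p$-bouquet. The columns of $A$ are distinct, so $X_A$ is again self-dual and exotic. Every bouquet of $A$ contains two opposite Gale vectors, and therefore $I_A$ is strongly robust by \cite[Corollary 4.4]{PTV}.
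\end{ex}

\begin{thebibliography}{99}

\bibitem{BDR} M. Bourel, A. Dickenstein, A. Rittatore, \emph{Self-dual projective toric varieties}, J. London Math. Soc. (2) 84 (2011), 514--540.

\bibitem{CKT} H. Charalambous, A. Katsabekis, A. Thoma, \emph{Minimal systems of binomial generators and the indispensable complex of a toric ideal}, Proc. Amer. Math. Soc. 135 (2007), 3443--3451.

\bibitem{DFS} A. Dickenstein, E. M. Feichtner, B. Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. 20 (2007), 1111--1133.

\bibitem{DP} A. Dickenstein, R. Piene, \emph{Higher order selfdual toric varieties}, arXiv:1609.05189.

\bibitem{F} T. Fedorov, \emph{On smooth projective varieties with positive duality defect}, arXiv:2611.34498.

\bibitem{FI1} K. Furukawa, A. Ito, \emph{Gauss maps of toric varieties}, arXiv:1403.0793.

\bibitem{FI2} K. Furukawa, A. Ito, \emph{A combinatorial description of dual defects of toric varieties}, arXiv:1605.05801.

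\bibitem{HRS} B. Huber, J. Rambau, F. Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. 2 (2000), 179--198.

\bibitem{PTV} S. Petrovi\'c, A. Thoma, M. Vladoiu, \emph{Bouquet algebra of toric ideals}, J. Algebra 512 (2018), 493--525.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, American Mathematical Society, 1996.

\bibitem{TV} A. Thoma, M. Vladoiu, \emph{Self-dual toric varieties}, arXiv:2312.11653.

\end{thebibliography}

\end{document}
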